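\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[a4paper,top=3cm,bottom=3cm,left=2.2cm,right=2.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\TC}{\mathrm{TC}}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Relative K-theory of $\lambda$-rings and $\delta$-rings]
{Relative K-theory of $\lambda$-rings and $\delta$-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

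\begin{abstract}
We prove an integral form of the theorems of Bloch and Goodwillie for
rings with an Adams operation. Let $R$ be a $\delta$-ring, for instance a
$\lambda$-ring, and let $I$ be a nilpotent $\delta$-ideal such that
$\delta$ is nilpotent on $I/I^2$. We identify the relative syntomic
complex $\Z_p(i)(R,I)$ with a truncated derived de Rham complex for
$i\leq p$, which is optimal, and in the top cohomological degrees for
every $i$. It follows that $K_n(R,I)$ and $\HC_{n-1}(R,I)$ agree
$p$-adically for $n\leq p$ if $I$ has bounded $p$-power torsion. For
local complete intersections they agree for $n\leq 2p-2$, and they can
differ for $n=2p$. For odd $p$, we express the relative Milnor K-groups
modulo $p^r$ of split extensions of $p$-complete local rings by
differential forms in all degrees. No bound depends on the order of
nilpotence of $I$.
\end{abstract}

\maketitle

\setcounter{section}{-1}

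\section{Introduction}\label{s0}

In 1975, Bloch \cite{Bl} described the relative $K_2$ of a split
nilpotent extension of local $\Q$-algebras by differential forms modulo
exact forms. Goodwillie \cite{Go} then proved that
$K_n(R,I)\otimes\Q\cong\HC_{n-1}(R,I)\otimes\Q$ for every nilpotent ideal
$I$ of a ring $R$ and every $n$.

These isomorphisms extend the logarithm $1+I\to I$ and inherit its
denominators. Their integral versions, such as those of Brun \cite{Br} for
K-groups and of Gorchinskiy--Tyurin \cite{GT} for Milnor K-groups, hold at
primes which are large compared with the order of nilpotence of $I$.

An Adams operation can remove the denominators: if $\psi$ lifts the
Frobenius at $p$, then $(1-\psi/p)\log(1+x)$ is $p$-integral. In
\cite{C1,C2}, Clauwens constructed such a logarithm on the relative $K_2$
of a $\lambda$-ring and proved, under suitable hypotheses, that it is
invertible. Oliver \cite{Ol} treated $K_2$ of abelian $p$-adic group rings
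in a similar spirit. This raises the problem of finding the corresponding
isomorphisms in higher degrees.

Some parts of the answer are known. Kurihara \cite[Appendix]{Ku} described
the Milnor K-groups of certain local rings by differential forms. Tyurin
\cite{Ty} constructed a homomorphism
$K_n^M(R)\to\widehat\Omega_R^{n-1}/d\widehat\Omega_R^{n-2}$ for every
$p$-complete $\delta$-ring $R$ and every $n$. The result closest to ours
is due to Antieau, Mathew, Morrow and Nikolaus \cite[Theorem F]{AMMN}. They
identify the syntomic complex $\Z_p(i)$ of Bhatt--Morrow--Scholze
\cite{BMS} with the complex of Fontaine--Messing \cite{FM} and Kato
\cite{Ka} for $i\leq p-2$. Together with the elementary Lemma
\ref{lem:inv} below, their theorem solves the problem in degrees
$n\leq p-2$. We know of no isomorphism theorem for general
$\lambda$-rings or $\delta$-rings in degrees $n>\max(2,p-2)$.

In this paper we work with the $\delta$-nilpotent ideals of Definition
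\ref{def:nil}. We prove in Theorem \ref{thm:main} that
\begin{align}\label{eq:0.1}
\Z_p(i)(R,I)\simeq L\Omega^{<i}(R,I)[-1]\quad\text{for } i\leq p,
\end{align}
and that for every $i$ the two sides have the same cohomology in degrees
$\geq i-p+3$. The proof uses a comparison of Fontaine--Messing type in all
weights, Theorem \ref{thm:FM}, which holds for arbitrary nilpotent ideals.
We deduce in Theorem \ref{thm:K} that
\begin{align}\label{eq:0.2}
K_n(R,I;\Z_p)\cong\HC_{n-1}(R,I;\Z_p)
\end{align}
for $n\leq p$ if $I$ has bounded $p$-power torsion, and for $n\leq2p-2$ if
$R$ and $R/I$ are local complete intersections. The dual numbers violate
\eqref{eq:0.1} for every $i>p$ and \eqref{eq:0.2} for every even $n>2p-2$
(Proposition \ref{prop:sharp}). For odd $p$, Theorem \ref{thm:Milnor}
gives the analogue of Bloch's isomorphism for Milnor K-groups in all
degrees.

We do not decide \eqref{eq:0.2} for $n=2p-1$, nor whether the complete
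intersection hypothesis is needed for $p<n\leq2p-2$, nor the Milnor case
for $p=2$ and $n\geq3$. We also do not compare our isomorphisms with the
explicit maps of \cite{C1,Ty}.

Section \ref{s1} collects the facts on $\delta$-rings that we need. In
Section \ref{s2}, we prove the comparison for nilpotent ideals and state
Theorem \ref{thm:main}, whose proof occupies Section \ref{s3}. In Section
\ref{s4}, we pass to K-groups by means of Adams operations. Section
\ref{s5} deals with Milnor K-theory.

\section{$\delta$-ring structure}\label{s1}

We fix a prime $p$. Rings are commutative and unital. Complexes are graded
cohomologically and are derived $p$-completed, and $X/p$ is the cone of
$p$ on $X$. We write $X\in\cD^{\leq k}$ if $H^j(X)=0$ for $j>k$. For a
$p$-complete $X$, this follows from $X/p\in\cD^{\leq k}$. A complex
$[X^0\to X^1]$ is placed in degrees $0$ and $1$. For a functor $G$, we put
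\begin{align*}
G(R,I):=\fib\big(G(R)\to G(R/I)\big).
\end{align*}

\begin{defn}[{\cite{Jo}, \cite[\S2]{BS}}]
A $\delta$-ring is a ring $R$ with a map $\delta:R\to R$ such that
$\delta(0)=\delta(1)=0$ and
\begin{align}\label{eq:delta}
\begin{split}
\delta(x+y)&=\delta(x)+\delta(y)+\big(x^p+y^p-(x+y)^p\big)/p,\\
\delta(xy)&=x^p\delta(y)+y^p\delta(x)+p\,\delta(x)\delta(y).
\end{split}
\end{align}
Its Adams operation is the endomorphism $\psi(x)=x^p+p\,\delta(x)$.
\end{defn}

\begin{defn}\label{def:nil}
An ideal $I$ of a $\delta$-ring $R$ is $\delta$-nilpotent if it is
nilpotent, $\delta(I)\subset I$, and $\delta^N(I)\subset I^2$ for some
$N$. We then call $(R,I)$ a $\delta$-nilpotent pair.
\end{defn}

A (special) $\lambda$-ring is a $\delta$-ring with $\psi=\psi^p$. If an
ideal $I$ is stable under all $\lambda^n$, $n\geq1$, Newton's formula
gives $\delta=(-1)^{p-1}\lambda^p$ on $I/I^2$. So such an ideal is
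$\delta$-nilpotent as soon as it is nilpotent and $\lambda^p$ is nilpotent
on $I/I^2$. For example, let $A$ be any $\delta$-ring and put
$\delta(x_j)=0$. Then $(x_1,\dots,x_r)$ is $\delta$-nilpotent in the
quotient of $A[x_1,\dots,x_r]$ by $(x_1^{m_1},\dots,x_r^{m_r})$, and in
its quotient by the elementary symmetric functions.

The last condition in Definition \ref{def:nil} cannot be dropped from our
results. Take $p=2$, $R=\Z[x]/(x^2+2x,4x)$, $\delta(x)=x$ and $I=(x)$.
Then $I\cong\Z/4$, whereas $1+I\cong(\Z/2)^2$.

The invariants below do not change under localization at $p$. In the
proofs, rings are therefore $\Z_{(p)}$-algebras, and free $\delta$-rings
are free over $\Z_{(p)}$. A free $\delta$-ring is a polynomial ring, and
its endomorphism $\psi$ is faithfully flat \cite[Lemma 2.11]{BS}. We call
a functor from rings or $\delta$-rings to $p$-complete complexes
\emph{derived} if it comes from a functor on animated objects which
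preserves sifted colimits. Such functors can be computed from simplicial
resolutions. They are determined by their restrictions to free objects,
and so are the natural transformations between them.

Let $D_R$ be the $p$-completed derived de Rham complex of $R$ over $\Z$,
without Hodge completion. Let $F^aD_R$ be its Hodge filtration, with graded
pieces $L\Omega_R^a[-a]$, and put $L\Omega^{<i}_R=D_R/F^iD_R$. On the
$a$-forms of a free $\delta$-ring, $\psi$ is uniquely divisible by $p^a$.
Hence, for all $\delta$-rings, there are natural endomorphisms
\begin{align}\label{eq:psi}
\psi_a:F^aD\to F^aD,\qquad p^a\psi_a=\psi,\qquad
\psi_a=p\,\psi_{a+1}\ \text{ on }F^{a+1}D.
\end{align}

If $P$ is a $\delta$-ring and $M$ is a $P$-module, the trivial square-zero
extension $P\oplus M$ is a $\delta$-ring with
\begin{align}\label{eq:basic}
\delta(a+m)=\delta(a)-a^{p-1}m.
\end{align}
We call $(P\oplus M,M)$ a \emph{basic pair} if $P$ is a free $\delta$-ring
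and $M$ is free of finite rank. We grade it by placing $P$ in level $0$
and $M$ in level $1$; the word ``level'' will always refer to this kind of
grading. It has a graded simplicial resolution by free $\delta$-rings on
homogeneous generators, in which $\delta$ multiplies levels by $p$.

The following reduction goes back to Goodwillie \cite{Go}.

\begin{lemma}\label{lem:dev}
Let $E$ be a derived functor on rings (resp. on $\delta$-rings). If
$E(R,I)\in\cD^{\leq k}$ for all basic pairs, then the same holds for all
nilpotent ideals (resp. all $\delta$-nilpotent pairs).
\end{lemma}

\begin{proof}
Let $I$ be $\delta$-nilpotent. By \eqref{eq:delta}, $\delta$ preserves
$I^s$ and is additive on $I^s/I^{s+1}$, where it satisfies
\begin{align*}
\delta(ax)=\psi(a)\delta(x),\qquad
\delta(x_1\cdots x_s)=p^{s-1}\delta(x_1)\cdots\delta(x_s)
\end{align*}
for $a\in R$, $x\in I^s$ and $x_j\in I$. Thus $\delta^N=0$ on
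$I^s/I^{s+1}$, and the kernels of the powers of $\delta$ are submodules.
We get a chain of ideals
\begin{align}\label{eq:chain}
I=I_0\supset I_1\supset\cdots\supset I_l=0,\qquad
I_j^2\subset I_{j+1},\quad\delta(I_j)\subset I_{j+1}.
\end{align}
So we may assume $I^2=0$ in both cases, and also $\delta(I)=0$ in the
second.

Choose a free simplicial resolution $P_\bullet\to R/I$. Then
$R\times_{R/I}P_\bullet$ is a simplicial resolution of $R$. Each
$R\times_{R/I}P_n\to P_n$ has a section, which identifies the source with
$P_n\oplus I$. In the second case, \eqref{eq:delta} forces the structure
\eqref{eq:basic}. Since $\cD^{\leq k}$ is closed under colimits, we are
reduced to $(P\oplus M,M)$ with $P$ free. Resolving $M$ and passing to
filtered colimits, we may take $M$ free of finite rank. This settles the
second case. In the first case, $P$ is a polynomial ring, hence a retract
of a free $\delta$-ring, so the pair is a retract of a basic pair.
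\end{proof}

Note that $\psi$ is nilpotent on a $\delta$-nilpotent ideal, by
\eqref{eq:chain}.

\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item For a basic pair $(R,M)$, each group $H^k(L\Omega^a_R/p)$ is
concentrated in finitely many levels, all of them nonnegative integers.
\item For a $\delta$-nilpotent pair $(R,I)$ and $\beta\in\Z_p$, the map
$1+\beta\psi_a$ is an automorphism of $F^aD(R,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $R=P\otimes A$ with $A=\Z_{(p)}\oplus\Z_{(p)}^r$. Then $L\Omega_R^a$
is the sum of the complexes $\Omega_P^{a-b}\otimes L\Omega_A^b$. Each
$H^k(L\Omega_A^b/p)$ is finite, because $A$ is finite over $\Z_{(p)}$.
This gives (1).

By \eqref{eq:psi}, $1+\beta\psi_a$ is the identity on $F^{a+1}D/p$. It
remains to treat $L\Omega^a(R,I)/p$, and by Lemma \ref{lem:dev} we may
take a basic pair. A graded resolution shows that $\psi_a$ multiplies
levels by $p$. The relative groups lie in positive levels, so by (1),
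$\psi_a$ is nilpotent on each of them. This gives (2).
\end{proof}

\section{Syntomic cohomology}\label{s2}

Let $T$ be a $p$-torsion free quasiregular semiperfectoid ring
\cite[\S4]{BMS}. We recall the results that we use. Decreasing filtrations
are constant in degrees $\leq0$.

\smallskip
(F1) (\cite[\S\S7, 12]{BS}, \cite[\S\S5.6, 5.7, 7.4]{BL}.) There is an
initial prism $(\Delta_T,J)$ with a map $T\to\Delta_T/J$. Its Nygaard
filtration $N^a\Delta_T=\varphi^{-1}(J^a)$ has $p$-torsion free graded
pieces, and $J\subset N^p\Delta_T+p\Delta_T$. The ring $\Delta_T$ is
$p$-torsion free, and $\Delta_T/p$ is $J$-adically complete. The
Breuil--Kisin twist has a divided Frobenius $\varphi_i$, which maps
$N^a\Delta_T\{i\}$ into $J^{a-i}\Delta_T\{i\}$ for $a\geq i$, and
\begin{align}\label{eq:Zp}
\Z_p(i)(T)=\big[N^i\Delta_T\{i\}\xrightarrow{1-\varphi_i}
\Delta_T\{i\}\big].
\end{align}

(F2) (\cite[\S8.2]{BMS}, \cite[\S6]{AMMN}, \cite[\S\S5.3, 5.4]{BL}.) Let
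$B$ be $p$-complete and $p$-torsion free, with $B/p$ quasiregular
semiperfect. Then $D_B=A_{\rm crys}(B/p)=\Delta_{B/p}$ is a $p$-torsion
free ring. Its Nygaard filtration is $N^aD_B=\varphi^{-1}(p^aD_B)$, and
$D_B/N^1=B/p$. Its twists are canonically trivial, with
$\varphi_i=\varphi/p^i$. The Hodge filtration consists of ideals, since $B$
is a quotient of $W(B^\flat)$ and each $L\Omega^a_B[-a]$ is $p$-completely
flat. For $B=T$, it is the completed divided power filtration of
$\ker(W(T^\flat)\to T)$.

(F3) (\cite[\S\S5.4, 5.5]{BL}.) The map $T\to T/p$ induces
$\pi:\Delta_T\{i\}\to D_T$. It commutes with $\varphi_i$ and maps
$N^a\Delta_T\{i\}$ into $N^aD_T\cap F^aD_T$.

(F4) (\cite[\S\S5, 6]{AMMN}, \cite[\S\S5.5, 7.4]{BL}.) These functors
satisfy quasisyntomic descent, and $\Z_p(i)$, $\Delta\{i\}/N^a$, $N^aD$,
$F^aD$ extend to derived functors on all rings. There is a natural
$R$-linear fiber sequence
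\begin{align}\label{eq:Sen}
\gr^a_N\Delta_R\{i\}\to\Fil_a\xrightarrow{\Theta+a}\Fil_{a-1}.
\end{align}
Here $\Fil_\bullet$ is the conjugate filtration of the diffracted Hodge
complex. Its graded pieces are the $L\Omega^b_R[-b]$, $b\geq0$, on which
$\Theta$ acts by $-b$. The map $\gr^a\pi$ is the composite
$\gr_N^a\Delta_R\{i\}\to\Fil_a\to L\Omega_R^a[-a]$. Also, $\gr_N^aD_R$ has
a natural $R$-linear filtration with graded pieces $L\Omega^b_R[-b]/p$,
$0\leq b\leq a$.
\smallskip

By \eqref{eq:Sen}, the fiber of $\gr^a\pi$ is built from the complexes
$L\Omega^b_R[-b-1]/(a-b)$, $0\leq b<a$. These vanish unless $p$ divides
$a-b$. Therefore
\begin{align}\label{eq:Nyg}
\fib\big(\Delta_R\{i\}/N^i\to L\Omega_R^{<i}\big)\in\cD^{\leq i-p},
\quad\text{and this fiber is zero for } i\leq p.
\end{align}

For $i\geq p$, the Frobenius need not be divisible by $p^i$ on $F^iD_T$.
To measure the defect, we put
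\begin{align*}
U^iD_B:=N^iD_B+p^{p-1}D_B.
\end{align*}
As $N^iD_B\cap p^{p-1}D_B=p^{p-1}N^{i-p+1}D_B$, the functor $U^iD$ is the
pushout of $N^iD$ and $D$ along $N^{i-p+1}D$. So it satisfies descent and
extends to a derived functor. By (F4),
\begin{align}\label{eq:U}
U^iD/N^iD\simeq D/N^{i-p+1}D\in\cD^{\leq i-p},
\quad\text{and this is zero for } i\leq p-1.
\end{align}

\begin{lemma}\label{lem:FU}
We have $F^iD_T\subset U^iD_T$ for all $i$.
\end{lemma}

\begin{proof}
The ideals $U^iD_T$ are $p$-adically open and form a multiplicative
filtration. So it suffices to show that $\gamma_n(y)=y^n/n!$ lies in
$U^nD_T$ for $y\in\ker(W(T^\flat)\to T)$. Write $y=[x]+pz$. Then $x$ maps
to zero in $T/p$, so $[x]$ has divided powers in $D_T$, and
\begin{align}\label{eq:gamma}
\gamma_n(y)=\sum_{k=0}^n\frac{p^k}{k!}\,z^k\,\gamma_{n-k}([x]).
\end{align}
We have $\varphi(\gamma_m([x]))=\frac{(pm)!}{m!}\gamma_{pm}([x])$, and
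$(pm)!/m!$ has valuation $m$. Hence $\gamma_m([x])\in N^mD_T$, and the
terms of \eqref{eq:gamma} with $k<p$ lie in $N^nD_T$. For $k\geq p$, the
valuation of $p^k/k!$ is at least $k-\frac{k-1}{p-1}\geq p-1$.
\end{proof}

\begin{defn}
For $i\geq0$, we set
\begin{align}\label{eq:Syn}
\Syn(i)(T):=\big[N^iD_T\oplus F^iD_T\to U^iD_T\oplus D_T\big],
\qquad(n,f)\mapsto(n-f,\,f-\varphi_in).
\end{align}
The chain map $c:\Z_p(i)\to\Syn(i)$ is $x\mapsto(\pi x,\pi x)$ in degree
$0$ and $y\mapsto(0,\pi y)$ in degree $1$.
\end{defn}

By (F4), $c$ extends to a transformation of derived functors on all rings.
For $i\leq p-1$ we have $U^i=N^i$, and $\Syn(i)$ is the Fontaine--Messing
complex $\fib(1-\varphi_i:F^iD\to D)$.

We shall compute on torsion free covers. For a free $\delta$-ring $Q$, let
$S^\bullet$ be the $p$-completed \v Cech nerve of
$Q\to Q_{\rm perf}=\varinjlim_\psi Q$. Each term $S$ is a $p$-torsion free
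$\delta$-ring. It is a quotient of a perfect $\delta$-ring, namely a
completed tensor power of $Q_{\rm perf}$, and $S/p$ is quasiregular
semiperfect. Let $O^\bullet$ be the $p$-completed \v Cech nerve of
$\Z_p\to\Z_p[p^{1/p^\infty}]$. For terms $S$ and $O$ of these nerves,
$T=S\hot O$ is as in (F1). The value on $Q$ of each functor above is the
totalization of its values on $S^\bullet\hot O^\bullet$, naturally in $Q$.

\begin{thm}\label{thm:FM}
Let $I$ be a nilpotent ideal of a ring $R$. The fiber of
$c:\Z_p(i)(R,I)\to\Syn(i)(R,I)$ lies in $\cD^{\leq i-p+2}$, and it is zero
for $i\leq p-1$.
\end{thm}

Let $E=\fib(c)$. A superscript $\can$ will mean that $\varphi_i$ is
replaced by $0$ in \eqref{eq:Zp} and \eqref{eq:Syn}. The next lemma uses a
grading to discard the Frobenius, a device familiar from \cite{HM} and
\cite{Br}.

\begin{lemma}\label{lem:can}
If $E^{\can}(Q)\in\cD^{\leq k}$ for all free $\delta$-rings $Q$, then
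$E(R,M)\in\cD^{\leq k}$ for all basic pairs $(R,M)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Q_\bullet\to R$ be a graded free resolution, and let
$T=S\hot O$ be attached to one of its terms. The grading gives a coaction
$\rho:T\to T\langle t^{1/p^\infty}\rangle$, which multiplies an element of
level $w$ by $t^w$. Let $V$ be one of $N^a\Delta\{i\}$, $N^aD$, $F^aD$,
$U^aD$. Since $\Z_p\langle t^{1/p^\infty}\rangle$ is the ring of Witt
vectors of a perfect ring,
\begin{align}\label{eq:Kun}
V\big(T\langle t^{1/p^\infty}\rangle\big)
=\widehat{\bigoplus}_{w\in\Z[1/p]_{\geq0}}V(T)\,t^w,\qquad
\varphi_i(vt^w)=\varphi_i(v)\,t^{pw}.
\end{align}
For an interval $\Sigma\subset[0,\infty)$, define $e_\Sigma$ on $V(T)$ as
follows: apply $\rho$, discard the terms with $w\notin\Sigma$, and put
$t=1$. By coassociativity, $e_\Sigma e_{\Sigma'}=e_{\Sigma\cap\Sigma'}$.
These projectors are natural and $\Delta_O$-linear. They commute with
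$\pi$ and with the inclusions, and $\varphi_ie_\Sigma=e_{p\Sigma}\varphi_i$.

Let $G$ be $\Z_p(i)$ or $\Syn(i)$. Apply $e_\Sigma$ to the terms of $G(T)$
and replace $\varphi_i$ by $e_\Sigma\varphi_i$. Totalization, followed by
realization along $Q_\bullet$, gives a complex $G_\Sigma$. If $\Sigma$ is
cut into a lower part $\Sigma'$ and an upper part $\Sigma''$, there is a
fiber sequence
\begin{align}\label{eq:cut}
G_{\Sigma''}\to G_\Sigma\to G_{\Sigma'},
\end{align}
compatible with $c$. The projector $e_{\{0\}}$ is induced by the ring
endomorphism which kills positive levels. Hence $G(R,M)=G_{(0,\infty)}$.

\emph{Step 2.} We claim that
\begin{align}\label{eq:ends}
G_{(0,1)}=0,\qquad G_{[p^s,\infty)}\in\cD^{\leq k-1}
\quad\text{for large } s.
\end{align}
We first show that $G_\Sigma/p$ is a finite extension of shifts of the
$\Sigma$-parts of
\begin{align}\label{eq:pieces}
\gr_N^a\Delta_R\{i\}/p,\qquad\gr_N^aD_R/p,\qquad L\Omega_R^a/p,
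\end{align}
where the indices and the shifts do not depend on $\Sigma$.

For $\Z_p(i)$, we argue as in \cite[\S5]{AMMN}. Put $m=2i+1$. By (F1),
modulo $p$ we have
\begin{align*}
\varphi_i(N^a\Delta_T\{i\})\subset J^{a-i}\Delta_T\{i\}
\subset N^{a+1}\Delta_T\{i\}\quad\text{for } a\geq m.
\end{align*}
By $J$-adic completeness, $1-e_\Sigma\varphi_i$ is bijective on
$e_\Sigma N^m\Delta_T\{i\}/p$. So, modulo $p$, we may divide both terms of
\eqref{eq:Zp} by $N^m$, and this gives the required extension.

The complex \eqref{eq:Syn} maps onto
$[N^iD\xrightarrow{1-\varphi_i}D]$, by the first projection in degree $0$
and the sum in degree $1$. The kernel is $(U^iD/F^iD)[-1]$, which is built
from $D/F^iD$, $D/N^iD$ and $D/N^{i-p+1}D$. Modulo $p$, the map
$\varphi_i$ vanishes on $N^{i+1}D$. So the quotient becomes an extension
of $\gr^i_ND/p$ by $(D/N^{i+1}D)[-1]/p$. All this is compatible with
$e_\Sigma$.

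Adjoining $t^{1/p^\infty}$ to $R$ replaces each complex in
\eqref{eq:pieces} by a direct sum as in \eqref{eq:Kun}, and the same holds
for the terms of the filtrations in (F4). So $\rho$ grades their
cohomology groups, compatibly with all natural $R$-linear maps, and
$e_\Sigma$ is the projection to the levels in $\Sigma$. By (F4) and Lemma
\ref{lem:inv}(1), each of these groups lies in finitely many integral
levels. This proves \eqref{eq:ends}.

\emph{Step 3.} For $\Sigma=[p^r,p^{r+1})$, we have
$e_\Sigma\varphi_ie_\Sigma=0$. Hence $E_\Sigma$ is a direct summand of the
realization of $E^{\can}(Q_\bullet)$, and it lies in $\cD^{\leq k}$. The
lemma now follows from \eqref{eq:cut} and \eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FM}]
We have $\Z_p(i)^{\can}=(\Delta\{i\}/N^i)[-1]$. The projection to the
second summands in \eqref{eq:Syn} gives a fiber sequence
\begin{align}\label{eq:Syncan}
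(U^iD/N^iD)[-1]\to\Syn(i)^{\can}\to L\Omega^{<i}[-1].
\end{align}
The composite of $c$ with its second map is induced by $\pi$. We get a
fiber sequence
\begin{align}\label{eq:Ecan}
E^{\can}\to\fib\big(\Delta\{i\}/N^i\to L\Omega^{<i}\big)[-1]
\to(U^iD/N^iD)[-1].
\end{align}
By \eqref{eq:Nyg} and \eqref{eq:U}, $E^{\can}$ lies in
$\cD^{\leq i-p+2}$, and it is zero for $i\leq p-1$. We conclude by Lemmas
\ref{lem:can} and \ref{lem:dev}, applied for all $k$ when $i\leq p-1$.
\end{proof}

We can now state our main theorem.

\begin{thm}\label{thm:main}
Let $(R,I)$ be a $\delta$-nilpotent pair.
\begin{enumerate}
\item For $0\leq i\leq p$, there is a natural equivalence
\begin{align*}
\Z_p(i)(R,I)\simeq L\Omega^{<i}(R,I)[-1].
\end{align*}
\item For all $i\geq0$ and $j\geq i-p+3$, there is a natural isomorphism
\begin{align*}
H^j\big(\Z_p(i)(R,I)\big)\cong H^{j-1}\big(L\Omega^{<i}(R,I)\big).
\end{align*}
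\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thm:main}}\label{s3}

On $\delta$-rings, the classical syntomic complex attached to a lift of
Frobenius (cf. \cite{Ka,Ku}) makes sense in every weight:
\begin{align*}
Y(i):=\fib\big(F^iD\xrightarrow{1-\psi_i}F^iD\to D\big).
\end{align*}
By Lemma \ref{lem:inv}(2), for a $\delta$-nilpotent pair we have naturally
\begin{align}\label{eq:Y}
Y(i)(R,I)\simeq L\Omega^{<i}(R,I)[-1].
\end{align}

\begin{lemma}\label{lem:Y}
On $\delta$-rings, there is a natural fiber sequence
\begin{align}\label{eq:YSyn}
Y(i)\to\Syn(i)\to(U^iD/N^iD)[-1].
\end{align}
\end{lemma}

\begin{proof}
It suffices to construct it naturally on free $\delta$-rings, hence by
descent on the rings $S$ of Section \ref{s2}. By (F2), $N^iD_S$, $F^iD_S$
and $U^iD_S$ are ideals of $D_S$. The natural maps between them commute
with the maps to $D_S$, so they are inclusions, and $\Syn(i)(S)$ is given
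by formula \eqref{eq:Syn}.

Since $\psi$ lifts the Frobenius of $S/p$, it acts on
$D_S=A_{\rm crys}(S/p)$ as $\varphi$. This ring is torsion free, so
\eqref{eq:psi} shows that $F^iD_S\subset N^iD_S$ and that
$\varphi_i=\psi_i$ on $F^iD_S$. Thus $f\mapsto(f,f)$ and $y\mapsto(0,y)$
define an injective chain map $Y(i)(S)\to\Syn(i)(S)$. Its cokernel is
$[N^iD_S\to U^iD_S]$.
\end{proof}

Theorem \ref{thm:FM} and Lemma \ref{lem:Y} will give everything except the
case $i=p$ of (1). For that case, we split off the functions from
prismatic cohomology. The map that we use is a special case of prismatic
cohomology relative to $\delta$-rings \cite{AKN}; we construct it directly.

A $p$-complete torsion free group $V$ is a completed direct sum of copies
of $\Z_p$. So the $(p,J)$-completed tensor product $V\hot\Delta_O$ is a
completed direct sum of copies of $\Delta_O$. We write $V\hot N^a\Delta_O$
for the elements whose coordinates lie in $N^a\Delta_O$, and similarly for
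twists and for the filtrations of $D_O$.

\begin{lemma}\label{lem:eps}
Let $S$ be a $p$-complete $p$-torsion free $\delta$-ring which is a
quotient of a $p$-complete perfect $\delta$-ring, with $S/p$ quasiregular
semiperfect. There is a natural map of $\Delta_O$-algebras
\begin{align*}
\epsilon:\Delta_{S\hot O}\to S\hot\Delta_O
\end{align*}
which preserves $N^a$ and satisfies
$\epsilon\varphi=(\psi\otimes\varphi)\epsilon$. Under $\pi$, it is
compatible with the map
\begin{align}\label{eq:aug}
D_{S\hot O}=D_S\hot D_O\to S\hot D_O
\end{align}
induced by the augmentation $D_S\to S$. The latter map preserves $N^a$,
$U^a$ and $F^a$, and it intertwines $\varphi$ with $\psi\otimes\varphi$.
\end{lemma}

\begin{proof}
The $\delta$-ring $S\hot\Delta_O$ is completely flat over $\Delta_O$, so
it is a prism, and $S\hot O$ maps to its quotient by $J$. We get a map of
prisms $g:\Delta_{S\hot O}\to S\hot\Delta_O$. Put
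$\epsilon=(\psi\otimes1)g$. Then
\begin{align*}
\epsilon\varphi=(\psi\otimes\varphi)\epsilon,\qquad
(1\otimes\varphi)\epsilon=g\varphi.
\end{align*}
The second identity, read in coordinates, shows that $\epsilon$ preserves
$N^a$. If $S$ is perfect, $\epsilon$ is the usual identification of its
source with its target.

The same construction for $O/p$ gives $D_{S\hot O}\to S\hot D_O$. This map
preserves $N^a$, hence $U^a$, and it is compatible with $\pi$ by
naturality. Let $A\to S$ be a surjection from a $p$-complete perfect
$\delta$-ring. Our map agrees with \eqref{eq:aug} on $D_O$, and by
naturality on $A$. The target is $p$-complete and torsion free, and $D_S$
is topologically generated by divided powers of elements of $A$. So the
two maps are equal. Finally, \eqref{eq:aug} preserves $F^a$ by the
K\"unneth formula.
\end{proof}

From now on, $G$ is $Z:=\Z_p(p)$ or $\Syn:=\Syn(p)$. Let $V$ be a
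$p$-complete torsion free group with an endomorphism $X$. Apply $V\hot-$
to the terms of $G(O^\bullet)$, replace $\varphi_p$ by
$X\otimes\varphi_p$, and totalize. We call the result $\overline G(V)$.

As in Step 2 of the proof of Lemma \ref{lem:can}, we may divide the terms
of $\overline Z(V)/p$ by $N^{2p+1}$, after which no completion is
involved. So $\overline G(V)/p$ is exact in $V$ and commutes with direct
sums. Applying this to the resolution
$0\to V\langle X\rangle\to V\langle X\rangle\to V\to0$, we get
\begin{align}\label{eq:bar}
\overline G(V)\simeq\big(V\otimes^L_{\Z[X]}C_G\big)[-1],\qquad
C_G:=\overline G(\Z_p\langle X\rangle)[1].
\end{align}
The map $\bar c:\overline Z\to\overline{\Syn}$ given by $c$ is induced by
a map $C_Z\to C_{\Syn}$. Taking $X=\psi$ in \eqref{eq:bar}, we regard
$\overline G$ as a derived functor on $\delta$-rings. For free $Q$, the
complex $S^\bullet/p$ resolves $Q/p$, so $\overline G(Q)$ is the
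totalization of $\overline G(S^\bullet)$. Lemma \ref{lem:eps} now gives a
natural commutative square
\begin{equation}\label{eq:square}
\begin{split}
\xymatrix{
Z\ar[r]^-{c}\ar[d]_{\epsilon}&\Syn\ar[d]^{\epsilon}\\
\overline Z\ar[r]^-{\bar c}&\overline{\Syn}.}
\end{split}
\end{equation}

\begin{lemma}\label{lem:cart}
The square \eqref{eq:square} is cartesian on every $\delta$-nilpotent
pair.
\end{lemma}

\begin{proof}
We run the proof of Lemma \ref{lem:can} for the total fiber of the square.
The coaction on $S$ defines the projectors $e_\Sigma$ on the lower row.
They commute with $\epsilon$, because $\epsilon$ is natural and fixes the
elements $t^w$. The complex $\overline G_\Sigma$ is obtained from the
$\Sigma$-part of $R$ by \eqref{eq:bar}. For a basic pair it vanishes when
$\Sigma$ contains neither $0$ nor $1$, so \eqref{eq:ends} holds for the
lower row as well.

By Lemma \ref{lem:dev}, it remains to see that the square is cartesian on
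a free $\delta$-ring $Q$ when $\varphi_p$ is replaced by $0$. By
\eqref{eq:Nyg} and \eqref{eq:Ecan}, the fiber of $c^{\can}$ is naturally
$(U^pD/N^pD)[-2]=(D/N^1D)[-2]$. Thus the map between the horizontal fibers
comes from
\begin{align*}
D_{S\hot O}/N^1\to S\otimes(D_O/N^1).
\end{align*}
This is the identity of $(S\otimes O)/p$.
\end{proof}

We next describe the right column of \eqref{eq:square}. For the ring
$\Z_p$, we have $D=\Z_p$, $N^pD=p^p\Z_p$, $U^pD=p^{p-1}\Z_p$ and $F^pD=0$.
By descent along $O^\bullet$,
\begin{align}\label{eq:barSyn}
\overline{\Syn}(V)=\big[V\xrightarrow{(p,-X)}V\oplus V\big].
\end{align}
Let $v,u:V[-1]\to\overline{\Syn}(V)$ be the inclusions of the first and
the second summand, respectively. Then $C_{\Syn}$ is the module generated
by $u$ and $v$ with the relation $pv=Xu$. Put
\begin{align*}
Y^+:=\fib\big(F^pD\xrightarrow{1-\psi_p}F^pD\to F^1D\big).
\end{align*}
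The operation $\psi_1$ acts on $Y^+$, and $\psi=p\psi_1$ there.

\begin{lemma}\label{lem:kappa}
On $\delta$-rings, there is a natural fiber sequence
$\Syn\to\overline{\Syn}\xrightarrow{\kappa}Y^+[1]$, and naturally
\begin{align}\label{eq:kappa}
Y(p)\simeq\fib(\kappa u),\qquad\kappa v\simeq\psi_1\kappa u.
\end{align}
\end{lemma}

\begin{proof}
We work on free $\delta$-rings $Q$. By \eqref{eq:aug} and the formulas in
the proof of Lemma \ref{lem:Y}, the composite
$Y(p)\to\Syn\to\overline{\Syn}$ is the augmentation
$Y(p)(Q)\to\widehat Q[-1]$ followed by $u$. The cofibers of $Y(p)\to\Syn$
and of $u$ are both $(Q/p)[-1]$, by \eqref{eq:YSyn} and
\eqref{eq:barSyn}, and $\epsilon$ identifies them. Hence
$\Syn\to\overline{\Syn}$ has the same fiber as the augmentation, namely
$Y^+$. This gives $\kappa$ and the first formula.

The complex $Y^+(Q)[1]$ is the cone of
$\widehat\Omega_Q^{\geq p}\to\widehat\Omega_Q^{\geq1}$. It consists of
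torsion free groups in degrees $\geq1$. So the space of natural
transformations $\widehat Q[-1]\to Y^+(Q)[1]$ is discrete, and it is the
torsion free group of natural homomorphisms
$\widehat Q\to H^1(Y^+(Q)[1])$. In this group,
\begin{align*}
p\,\kappa v=\kappa u\psi=\psi\kappa u=p\,\psi_1\kappa u.
\end{align*}
We cancel $p$ and obtain the second formula.
\end{proof}

\begin{lemma}\label{lem:b}
There is a power series $b\in\Z_p[[X]]$ such that, naturally in the
$\delta$-nilpotent pair $(R,I)$,
\begin{align*}
\overline Z(R,I)\simeq\widehat I[-1],\qquad\bar c\simeq u+v\,b(\psi).
\end{align*}
Here $\widehat I$ is the derived $p$-completion of $I$.
\end{lemma}

\begin{proof}
By \eqref{eq:Nyg}, $C_Z/X=\Delta_{\Z_p}\{p\}/N^p=\Z_p$. By Nakayama's
lemma, the $(p,X)$-completion of $C_Z$ is a free $\Z_p[[X]]$-module of
rank one. Let $a(X)u+b(X)v$ be the image of a generator in the completion
of $C_{\Syn}$. The map $C_{\Syn}/X\to L\Omega_{\Z_p}^{<p}=\Z_p$ from
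\eqref{eq:Syncan} sends $u$ to $1$ and $v$ to $0$. Its composite with
$\bar c$ is an isomorphism, again by \eqref{eq:Nyg}. So $a$ is a unit, and
we can choose the generator so that $a=1$. Since $\psi$ is nilpotent on
$I$, we may replace $C_G$ by its $(p,X)$-completion when we take $V=I$ in
\eqref{eq:bar}. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the maps
\begin{align*}
\Z_p(i)(R,I)\longrightarrow\Syn(i)(R,I)\longleftarrow Y(i)(R,I).
\end{align*}
By Theorem \ref{thm:FM}, \eqref{eq:U} and \eqref{eq:YSyn}, both fibers lie
in $\cD^{\leq i-p+2}$, and both vanish for $i\leq p-1$. In view of
\eqref{eq:Y}, this proves (2), and (1) for $i\leq p-1$.

Let $i=p$. By Lemmas \ref{lem:cart}--\ref{lem:b}, $\Z_p(p)(R,I)$ is the
fiber of
\begin{align}\label{eq:final}
\kappa u+\psi_1\kappa u\,b(\psi):\widehat I[-1]\to Y^+(R,I)[1].
\end{align}
The operation $\psi$ is an endomorphism of the identity functor of
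$\delta$-rings. So the natural transformation $\kappa u$ is
$\Z[X]$-linear, with $X$ acting by $\psi$. Its source is $(p,X)$-complete
because $\psi$ is nilpotent on $I$, and its target is so because
$\psi=p\psi_1$. Hence $\kappa u$ is naturally $\Z_p[[X]]$-linear, and
\eqref{eq:final} equals
\begin{align*}
\big(1+b(\psi)\psi_1\big)\circ\kappa u.
\end{align*}
Modulo $p$, the first factor is $1+b(0)\psi_1$. This is the identity on
$F^pD(R,I)/p$ by \eqref{eq:psi}, and it is invertible on $F^1D(R,I)/p$ by
Lemma \ref{lem:inv}(2). So the first factor is a natural automorphism of
$Y^+(R,I)$. By \eqref{eq:kappa} and \eqref{eq:Y},
\begin{align*}
\Z_p(p)(R,I)\simeq\fib(\kappa u)\simeq Y(p)(R,I)
\simeq L\Omega^{<p}(R,I)[-1].
\end{align*}
This proves the remaining case.
\end{proof}

\section{Adams operations and K-groups}\label{s4}

We write $K_n(R,I;\Z_p)$ and $\HC_n(R,I;\Z_p)$ for the homotopy groups of
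the $p$-completed relative spectra. Cyclic homology is taken over $\Z$ in
the derived sense. We call a ring $p$-quasisyntomic if it has bounded
$p$-power torsion and its $p$-completion is quasisyntomic in the sense of
\cite[\S4]{BMS}. Noetherian local complete intersections are examples.

\begin{thm}\label{thm:K}
Let $(R,I)$ be a $\delta$-nilpotent pair such that $I$ has bounded
$p$-power torsion. There are natural isomorphisms
\begin{align}\label{eq:K}
K_n(R,I;\Z_p)\cong\bigoplus_{i=1}^nH^{2i-n-1}\big(L\Omega^{<i}(R,I)\big)
\cong\HC_{n-1}(R,I;\Z_p)
\end{align}
for $1\leq n\leq p$. If $R$ and $R/I$ are $p$-quasisyntomic, they exist
for $1\leq n\leq2p-2$.
\end{thm}

\begin{proof}
By McCarthy's theorem \cite{Mc}, $K(R,I;\Z_p)\simeq\TC(R,I;\Z_p)$. By
\cite[Theorems 1.12, 1.17]{BMS} and \cite[\S5]{AMMN}, this spectrum and
$\HC(R,I;\Z_p)[1]$ have natural decreasing filtrations whose connectivity
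tends to infinity. The graded pieces are $W(i)[2i]$, $i\geq0$, where
\begin{align*}
W(i)=\Z_p(i)(R,I),\quad\text{resp.}\quad W(i)=L\Omega^{<i}(R,I)[-1].
\end{align*}
We get two spectral sequences with terms $E^i_n=H^{2i-n}(W(i))$, in which
the differentials go from $E^i_{n+1}$ to $E^{i'}_n$ with $i'>i$.

Let $n\leq2p-2$. If $i\geq p+1$, then $2i-n\geq i-p+3$. So Theorem
\ref{thm:main} identifies the terms $E_n^i$ of the two spectral sequences
for all $i$. Moreover $L\Omega^a(R,I)\in\cD^{\leq0}$, because
$\Omega^a_R\to\Omega^a_{R/I}$ is onto. With Theorem \ref{thm:main}(2),
this gives in both cases
\begin{align}\label{eq:top}
W(i)\in\cD^{\leq i}.
\end{align}
As $W(0)=0$, we have $E^i_n=0$ unless $1\leq i\leq n$.

The group $\Z_p^\times$ acts on the $p$-completed circle, and so by Adams
operations on both filtered spectra \cite[\S9.4]{BMS}. An element
$\zeta\in\mu_{p-1}$ acts on $W(i)$ by $\zeta^i$, up to a common twist. Thus
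a differential vanishes unless $p-1$ divides $i'-i$, and the idempotents of
$\Z_p[\mu_{p-1}]$ separate weights which are distinct modulo $p-1$. It is
therefore enough to check, for each $n$ in the stated range, that
\begin{align}\label{eq:spread}
n-i<p-1\quad\text{whenever } E^i_n\neq0\text{ or }E^i_{n+1}\neq0.
\end{align}

This is clear for $n=1$. By the torsion hypothesis, $W(1)=\widehat I[-1]$
is concentrated in degree $1$. So for $n\geq2$, only $i\geq2$ occurs in
\eqref{eq:spread}, which proves it for $n\leq p$.

If $R$ and $R/I$ are $p$-quasisyntomic, their complexes $L\Omega^a[-a]$
lie in nonnegative degrees \cite[Lemma 4.7]{BMS}. By Theorem
\ref{thm:main}(1), $W(i)$ then lies in positive degrees for $i\leq p$. So
for $n\leq2p-2$, only $i>n/2$ occurs in \eqref{eq:spread}, and
$n-i<n/2\leq p-1$.
\end{proof}

Suppose that $R$ is a $\lambda$-ring, that $I$ is $\delta$-nilpotent at
every prime, and that $R$ and $R/I$ are noetherian local complete
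intersections. By Theorem \ref{thm:K}, $K_{2m}(R,I)$ and
$\HC_{2m-1}(R,I)$ agree $p$-adically at every prime which does not divide
$m!$. We now show that no other prime can be allowed.

\begin{prop}\label{prop:sharp}
Let $R=\Z[x]/(x^2)$, with $\delta(x)=0$ and $I=(x)$. For every $m\geq p$,
\begin{align*}
K_{2m}(R,I;\Z_p)&\not\cong\HC_{2m-1}(R,I;\Z_p),\\
H^2\big(\Z_p(m+1)(R,I)\big)&\not\cong H^1\big(L\Omega^{<m+1}(R,I)\big).
\end{align*}
\end{prop}

\begin{proof}
By Angeltveit--Gerhardt--Hesselholt \cite{AGH}, $K_{2m-1}(R,I)$ is free of
rank one and $K_{2m}(R,I)$ is finite of order $(2m)!$.

Since $I^2=0$, the cyclic bicomplex of $I$ has zero vertical
differentials. So the part of $\HC_k(R,I)$ of level $w\geq1$ is
$H_{k-w+1}(\Z/w;\Z)$, where the generator acts by $(-1)^{w-1}$. For
$k=2m-1$ and $w\leq2m$, this group is $\Z/w$ if $w$ is odd and $\Z/2$ if
$w$ is even. Hence $\HC_{2m-1}(R,I)$ has order $(2m)!/m!$. Similarly
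$\HC_{2m-2}(R,I)\cong\Z$. As $p$ divides $m!$, the first assertion follows.

Since $R$ is a hypersurface in the affine line, each $L\Omega^a_R[-a]$ lies
in degrees $0$ and $1$. The spectral sequence above then gives
\begin{align*}
\HC_{2m-1}(R,I;\Z_p)=H^1\big(L\Omega^{<m+1}(R,I)\big).
\end{align*}
The complex $\Z_p(i)(R,I)/p$ is a summand of $\Z_p(i)(R)/p$. It lies in
degrees $\geq0$ by descent. It lies in degrees $\leq3$ by \eqref{eq:Sen}
and Step 2 of the proof of Lemma \ref{lem:can}. So only two terms can
contribute to $K_{2m}(R,I;\Z_p)$: a subgroup of $H^0(\Z_p(m)(R,I))$, and a
subquotient of $H^2(\Z_p(m+1)(R,I))$. The first is torsion free, hence
zero. So the order of $H^2(\Z_p(m+1)(R,I))$ is at least that of
$K_{2m}(R,I;\Z_p)$, which gives the second assertion.
\end{proof}

\section{Milnor K-theory}\label{s5}

For a local ring $R$, let $K_n^M(R)$ denote the improved Milnor K-group of
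Gabber and Kerz. It is the usual Milnor K-group if the residue field is
infinite. Let $K_n^M(R,I)$ and $\Omega^a_{R,I}$ be the kernels of
$K_n^M(R)\to K^M_n(R/I)$ and of $\Omega^a_R\to\Omega^a_{R/I}$.

\begin{thm}\label{thm:Milnor}
Let $p$ be odd. Let $(R,I)$ be a $\delta$-nilpotent pair such that $R$ and
$R/I$ are local and $p$-complete. For all $n,r\geq1$, there is a natural
exact sequence
\begin{align}\label{eq:M1}
H^{n-1}\big(L\Omega^{<n}(R,I)/p^r\big)\to K_n^M(R)/p^r\to
K_n^M(R/I)/p^r\to0.
\end{align}
If the ring homomorphism $R\to R/I$ has a section, there is a natural
isomorphism
\begin{align}\label{eq:M2}
K_n^M(R,I)/p^r\cong
\big(\Omega^{n-1}_{R,I}/d\,\Omega^{n-2}_{R,I}\big)/p^r.
\end{align}
\end{thm}

\begin{proof}
By L\"uders--Morrow \cite[Theorem 0.4]{LM}, every local $p$-complete ring
$A$ satisfies, naturally,
\begin{align*}
K_n^M(A)/p^r\cong H^n\big(\Z_p(n)(A)/p^r\big).
\end{align*}
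Since $p\geq3$, Theorem \ref{thm:main}(2) applies with $i=j=n$. By
\eqref{eq:top}, this is the top degree of both complexes, so
\begin{align*}
H^n\big(\Z_p(n)(R,I)/p^r\big)\cong
H^{n-1}\big(L\Omega^{<n}(R,I)/p^r\big),\qquad
H^{n+1}\big(\Z_p(n)(R,I)/p^r\big)=0.
\end{align*}
The long exact sequence of the pair gives \eqref{eq:M1}.

If there is a section, this long exact sequence splits, and the first term
of \eqref{eq:M1} is $K_n^M(R,I)/p^r$. Moreover $L\Omega^{<n}(R,I)$ is then
a direct summand of $L\Omega^{<n}_R$, and
$H^{n-1}(L\Omega_A^{<n}/p^r)=(\Omega_A^{n-1}/d\Omega_A^{n-2})/p^r$ for
every ring $A$. This gives \eqref{eq:M2}.
\end{proof}

For $p=2$ and $n\leq2$, the same proof works with Theorem
\ref{thm:main}(1) in place of (2).

The isomorphism \eqref{eq:M2} is the $p$-adic counterpart of the main
theorem of \cite{GT}, which assumes that $I^N=0$ with $N!$ invertible. For
extensions without a section, it was proposed in \cite[\S2.4]{GT} to
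replace the relative forms by the relative derived de Rham complex. This
is the complex that appears in \eqref{eq:M1}.

\end{document}
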